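\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\GCH}{{\rm GCH}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Refl}{Refl}
\DeclareMathOperator{\old}{old}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Nonreflecting weakly compact sets from Cohen forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly compact subset of $\kappa$ is \emph{nonreflecting} if none of its proper initial segments is weakly compact. Cody proved that under $\GCH$ such a set can be added to an $(\alpha+1)$-weakly compact cardinal $\kappa$, where $\alpha<\kappa^+$, while preserving cofinalities, the class of weakly compact cardinals and the $(\alpha+1)$-weak compactness of $\kappa$. We give a short proof. We iterate Cohen forcing below $\kappa$ and allow the generic filter to skip certain stages; the nonreflecting set consists of skipped stages. The argument uses no elementary embeddings, and it applies without change to $\Pi^1_n$-indescribability for every $n\geq 1$.
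\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a regular cardinal and $1\leq n<\omega$. A set $S\subseteq\kappa$ is \emph{$\Pi^1_n$-indescribable} if each $\Pi^1_n$-sentence true in a structure $(V_\kappa,\in,A)$ \emph{reflects} to some $\gamma\in S$, that is, holds in $(V_\gamma,\in,A\cap V_\gamma)$. For $n=1$ these sets are also called \emph{weakly compact}. A $\Pi^1_n$-indescribable set $S\subseteq\kappa$ is \emph{nonreflecting} if there is no $\delta<\kappa$ for which $S\cap\delta$ is a $\Pi^1_n$-indescribable subset of $\delta$. The principle $\Refl_n(\kappa)$ asserts that $\kappa$ is $\Pi^1_n$-indescribable and has no such nonreflecting subset.

In $L$, the principle $\Refl_n(\kappa)$ holds exactly at the $\Pi^1_{n+1}$-indescribable cardinals, by work of Bagaria, Magidor and Sakai \cite{BMS}; for the associated square principles see Brickhill and Welch \cite{BW} and Bagaria and Cody \cite{BC}. Cody \cite{Cody} showed how to force the failure of $\Refl_1(\kappa)$ while keeping a prescribed order of weak compactness. Cody and Sakai \cite{CS} then forced $\Refl_1(\kappa)$ to hold at the least $\omega$-weakly compact cardinal, and Cody, Gitman and Lambie-Hanson \cite{CGL} forced a square principle $\square_1(\kappa)$ while preserving all orders of weak compactness up to $\kappa^+$. These constructions iterate posets designed for the weakly compact ideal, and they proceed by lifting elementary embeddings.

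We prove the following theorem using only Cohen forcing. The orders of indescribability are defined in Section \ref{section_preliminaries}.

\begin{theorem}\label{theorem_main}
Assume $\GCH$. Let $1\leq n<\omega$ and $\alpha<\kappa^+$, and let $\kappa$ be $\Pi^1_n$-indescribable of order $\alpha+1$. Then in some cofinality-preserving forcing extension
\begin{enumerate}
\item $\kappa$ has a nonreflecting $\Pi^1_n$-indescribable subset,
\item the $\Pi^1_n$-indescribable cardinals are exactly those of the ground model and
\item $\kappa$ is $(\alpha+1)$-$\Pi^1_n$-indescribable.
\end{enumerate}
\end{theorem}

The case $n=1$ is Cody's theorem \cite[Theorem 1.1]{Cody}, whose additional hypothesis $\Refl_1(\kappa)$ we do not need. The extension to $n>1$ was left open in \cite{Cody}. It requires no extra work here.

The idea is as follows. Given an indescribable set $W\subseteq\kappa$, we add a Cohen subset to each $\delta<\kappa$ at which $W\cap\delta$ is indescribable. At the other inaccessible stages, the generic filter decides whether to add a Cohen set or to do nothing. Let $E$ be the set of inaccessible stages in $W$ at which it does nothing. A density argument shows that $E$ is indescribable. On the other hand, if a Cohen set $c$ is added at $\delta$, then ``$c$ was not added by the earlier stages'' is a $\Pi^1_1$-statement that is true at $\delta$ and false at every point of $E\cap\delta$. So $E$ does not reflect.

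The proof in \cite{Cody} forces with initial segments of the desired set, both at $\kappa$ and below it. It needs the strategic closure of those posets, embeddings whose target models regard a given weakly compact set as not weakly compact, several lifting arguments, and Hamkins' theorem \cite{HamkinsApprox} on restricting embeddings to the ground model. None of these is used below. Our two tools are Lemmas \ref{lemma_approximation} and \ref{lemma_reflection}, and we prove both.

The ingredients have earlier sources. Lemma \ref{lemma_approximation} is a basic case of the approximation lemma of Hamkins and Mitchell \cite{HamkinsApprox,Mitchell}, and our use of a Cohen set as an obstacle to reflection is in the spirit of Hamkins' superdestructibility theorem \cite{HamkinsSmall}. Letting the generic filter choose the forcing is Hamkins' lottery method \cite{HamkinsLottery}, which is also used in \cite{CS}. The preservation argument combines Silver's master conditions with the method of reflecting the forcing relation, as in Jech and Shelah \cite[Lemmas 3.7 and 4.3]{JS}. The deduction of Theorem \ref{theorem_main} from a theorem about a single set $W$ follows \cite{Cody}. Our contribution is the observation that the skipped stages already form the required set.

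\section{Preliminaries}\label{section_preliminaries}

Fix $n\geq1$ and a $\Pi^1_n$-indescribable cardinal $\kappa$. We call a subset of an ordinal $\delta$ \emph{positive} (in $\delta$) if it is $\Pi^1_n$-indescribable, and \emph{null} otherwise. We use the following classical facts (see \cite{Levy} and \cite[Section 6]{Kanamori}). The definition is unchanged if finitely many predicates and constants are allowed. If $\delta$ has a positive subset, then $\delta$ is inaccessible, and the null subsets of $\delta$ form a normal ideal containing the bounded sets and the set of non-inaccessible ordinals below $\delta$.

When $\delta$ is inaccessible, to show that $S\subseteq\delta$ is positive it is enough to reflect $\Pi^1_n$-sentences about structures with universe $\delta$ and finitely many relations to nonzero points of $S$ (cf.\ \cite{Baumgartner}). Here second-order variables range over finitary relations. To see this, transfer $(V_\delta,\in,A)$ to $\delta$ along a bijection $b:\delta\to V_\delta$, add predicates for $<$ and for the club $\{\gamma: b[\gamma]=V_\gamma\}$, and add to the sentence the assertion that this club is unbounded.

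The \emph{trace} of a set $X\subseteq\kappa$ is
\[\Tr(X)=\{\gamma<\kappa: X\cap\gamma\text{ is positive in }\gamma\}.\]
The following facts are well known.

\begin{lemma}\label{lemma_trace}
Let $X\subseteq\kappa$ and $\delta\leq\kappa$.
\begin{enumerate}
\item If $X\cap\delta$ is null in $\delta$, then so is $\Tr(X)\cap\delta$.
\item If $X$ is positive in $\kappa$, then so is $X\setminus\Tr(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sentence that reflects to some $\gamma\in\Tr(X)$ reflects further to a point of $X\cap\gamma$. This gives (1). It also shows that the least point of $X$ to which a given sentence reflects is not in $\Tr(X)$, which gives (2).
\end{proof}

Write $X\subseteq^*Y$ if $X\setminus Y$ is null in $\kappa$. Since $\Tr(X)\subseteq\Tr(Y)\cup\Tr(X\setminus Y)$, Lemma \ref{lemma_trace}(1) shows that $X\subseteq^*Y$ implies $\Tr(X)\subseteq^*\Tr(Y)$. Fix a surjection $e_\xi:\kappa\to\xi$ for each limit ordinal $0<\xi<\kappa^+$, and define
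\[A_0=\kappa,\qquad A_{\xi+1}=\Tr(A_\xi),\qquad A_\xi=\bigtriangleup_{i<\kappa}A_{e_\xi(i)}\quad\text{for limit }\xi.\]
By normality, these sets are independent of the surjections modulo null sets.

\begin{definition}[\cite{Hellsten,Cody}]
Let $\alpha<\kappa^+$. The cardinal $\kappa$ is \emph{$(\alpha+1)$-$\Pi^1_n$-indescribable} if $A_\xi$ is positive for every $\xi\leq\alpha$. It is \emph{$\Pi^1_n$-indescribable of order $\alpha+1$} if some positive set has rank at least $\alpha$ in Hellsten's well-founded order on positive sets, in which $X<Y$ means $Y\subseteq^*\Tr(X)$.
\end{definition}

The two notions are equivalent \cite{Cody}. We need only the following.

\begin{lemma}\label{lemma_order}
If $\kappa$ is $\Pi^1_n$-indescribable of order $\alpha+1$, then $A_\alpha$ is positive. If $A_\alpha$ is positive, then $\kappa$ is $(\alpha+1)$-$\Pi^1_n$-indescribable.
\end{lemma}

\begin{proof}
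By induction on $\xi$, every positive $Y$ of rank at least $\xi$ satisfies $Y\subseteq^*A_\xi$. Limit steps follow from normality. If $Y$ has rank at least $\xi+1$, take $X<Y$ of rank at least $\xi$; then $Y\subseteq^*\Tr(X)\subseteq^*A_{\xi+1}$. This proves the first claim. For the second, if some $A_\xi$ is null, then so are all later ones, by induction using Lemma \ref{lemma_trace}(1).
\end{proof}

\section{Indescribability and forcing}

From now on $V_\gamma$ denotes a rank initial segment of the ground model, and $V[G]_\gamma$ that of an extension $V[G]$. For regular $\gamma$, the Cohen forcing $\Add(\gamma,1)$ is $2^{<\gamma}$ ordered by end-extension.

\begin{lemma}[Hamkins, Mitchell]\label{lemma_approximation}
Let $G$ be generic for $\Add(\omega,1)*\dot\Q$, where $\dot\Q$ is forced to be countably closed. Suppose $X\in V[G]$, $X\subseteq V$ and $X\cap a\in V$ for every $a$ that is countable in $V$. Then $X\in V$.
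\end{lemma}

\begin{proof}
Suppose $(s_0,\dot q_0)$ forces that $\dot X$ is a counterexample. Consider any $s\leq s_0$ and any $\dot q$ with $\forces\dot q\leq\dot q_0$. As $\dot X$ is forced not to be in $V$, there is an $x_s\in V$ such that $(s^\frown0,\dot q)$ does not decide ``$x_s\in\dot X$''. Extend $(s^\frown1,\dot q)$ to a condition $(u_s,\dot q^1)$ deciding this statement, and then extend $(s^\frown0,\dot q)$ to a condition $(t_s,\dot q^0)$ deciding it the other way. Since $t_s$ and $u_s$ are incompatible, we can mix $\dot q^0$, $\dot q^1$ and $\dot q$ into a name $\dot q'$ such that $\forces\dot q'\leq\dot q$, and such that $(t_s,\dot q')$ and $(u_s,\dot q')$ decide ``$x_s\in\dot X$'' in opposite ways.

Do this for each of the countably many $s\leq s_0$ in turn, starting with $\dot q_0$, and let $\dot q_\omega$ name a lower bound of the resulting descending sequence. Let $a=\{x_s:s\leq s_0\}$. Some $(s,\dot q)\leq(s_0,\dot q_\omega)$ decides the value of $\dot X\cap a$. But its extensions $(t_s,\dot q)$ and $(u_s,\dot q)$ disagree about $x_s$, a contradiction.
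\end{proof}

Let $G$ be as in Lemma \ref{lemma_approximation} and let $\gamma$ be inaccessible in $V$. In $V$, every countable subset of $V_\gamma$ is an element of $V_\gamma$. Hence the ground model subsets of $V_\gamma$ are exactly the sets $X\in V[G]$ satisfying
\[\old(X):\qquad X\subseteq V_\gamma\ \text{ and }\ \forall a\in V_\gamma\ (X\cap a\in V_\gamma).\]
This is a first-order property of $X$ over $(V[G]_\gamma,\in,V_\gamma)$, given by the same formula for every such $\gamma$.

\begin{corollary}\label{corollary_down}
Let $G$ be as in Lemma \ref{lemma_approximation}. If a ground model set $S\subseteq\delta$ is positive in $V[G]$, then it is positive in $V$.
\end{corollary}

\begin{proof}
Suppose that in $V$ the $\Pi^1_n$-sentence $\varphi$ holds in $(V_\delta,\in,A)$. Restrict its first-order quantifiers to a predicate for $V_\delta$ and its second-order quantifiers to old sets, obtaining a $\Pi^1_n$-sentence $\varphi^*$. For each inaccessible $\gamma\leq\delta$, the sentence $\varphi^*$ holds of $(V[G]_\gamma,\in,V_\gamma,A\cap V_\gamma)$ in $V[G]$ if and only if $\varphi$ holds of $(V_\gamma,\in,A\cap V_\gamma)$ in $V$. So it suffices to reflect $\varphi^*$, in $V[G]$, to an inaccessible $\gamma\in S$.
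\end{proof}

We turn to preserving positive sets. Let $\R\subseteq V_\delta$ be a forcing notion and let $K\subseteq\R$ be generic. Call $\gamma<\delta$ \emph{good} if $K\cap V_\gamma$ is generic over $V$ for the suborder $\R\cap V_\gamma$, and every subset of $\gamma$ in $V[K]$ belongs to $V[K\cap V_\gamma]$.

\begin{lemma}\label{lemma_reflection}
Let $S\subseteq\delta$ be a positive set of inaccessible cardinals, and let $\R\subseteq V_\delta$ preserve the inaccessibility of $\delta$. Suppose that for each $\gamma\in S$, every $r\in\R\cap V_\gamma$ has an extension in $\R$ forcing that $\gamma$ is good. Then $\R$ forces that the set of good $\gamma\in S$ is positive.
\end{lemma}

\begin{proof}
We regard a set $X\subseteq\delta^k\times\R$ as a name for the relation $X_K=\{x:\exists q\in K\ (x,q)\in X\}$. Any name $\dot Y$ for a $k$-ary relation on $\delta$ is equivalent to one of this form, namely $\{(x,q):q\forces x\in\dot Y\}$.

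Suppose $r$ forces that a $\Pi^1_n$-sentence $\varphi$ holds in a structure with universe $\delta$. To ease notation we write this structure as $(\delta,\dot A)$, with a single $k$-ary relation. Let
\[B=\{(x,q)\in\delta^k\times\R:q\forces x\in\dot A\},\qquad C=\{(x,q)\in\delta^k\times\R:q\forces x\notin\dot A\}.\]
For inaccessible $\gamma\leq\delta$ with $r\in V_\gamma$, consider the following statements.
\begin{itemize}
\item[(a)] For each $x\in\gamma^k$, the set $\{q\in\R\cap V_\gamma:(x,q)\in B\cup C\}$ is dense in $\R\cap V_\gamma$.
\item[(b)] In the forcing $\R\cap V_\gamma$, the condition $r$ forces that $\varphi$ holds in the structure on $\gamma$ named by $B\cap V_\gamma$.
\end{itemize}
Both are true for $\gamma=\delta$. Moreover, they are expressed, uniformly in $\gamma$, by a $\Pi^1_n$-sentence about the restriction of $(V_\delta,\in,\R,\leq_\R,B,C,r)$ to $V_\gamma$. Indeed, (a) is first-order. The forcing relation for the first-order part of $\varphi$ is first-order in the names involved, since its recursive definition quantifies only over conditions and ordinals below $\gamma$. Finally, each second-order quantifier of $\varphi$ becomes a quantifier of the same kind over names $X\subseteq V_\gamma$; for existential quantifiers this is the maximal principle.

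So (a) and (b) hold at some $\gamma\in S$ with $r\in V_\gamma$. Let $r^*\leq r$ force that $\gamma$ is good, and let $K\ni r^*$ be generic. By (a), the generic filter $K\cap V_\gamma$ interprets $B\cap V_\gamma$ as $\dot A_K\cap\gamma^k$. By (b), the structure $(\gamma,\dot A_K\cap\gamma^k)$ satisfies $\varphi$ in $V[K\cap V_\gamma]$. It does so in $V[K]$ too, because the two models have the same relations on $\gamma$. Thus $r^*$ forces that $\varphi$ reflects to a good point of $S$, and the lemma follows by density.
\end{proof}

\section{Adding a nonreflecting indescribable set}

Fix a positive set $W\subseteq\kappa$. Throughout this section $\Tr(W)$ is computed in $V$. Let $\P=\P_\kappa$ be the Easton-support iteration of length $\kappa$ with the following nontrivial stages.
\begin{itemize}
\item At stage $0$, force with $\Add(\omega,1)$.
\item At each $\gamma\in\Tr(W)$, force with $\Add(\gamma,1)$.
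\item At each other inaccessible $\gamma<\kappa$, force with the lottery sum of $\Add(\gamma,1)$ and trivial forcing. This poset consists of a top element and, below it, a copy of $\Add(\gamma,1)$ and one atom incompatible with that copy.
\end{itemize}
Here $\Add(\gamma,1)$ is computed in the extension by $\P_\gamma$. For $\delta\geq\kappa$ let $\P_\delta=\P$.

We take conditions to be partial functions on the set of nontrivial stages, with domain bounded below each inaccessible cardinal, whose values are names of least possible rank. We use two standard properties of such iterations (see \cite[Section 7]{Cummings}).
\begin{itemize}
\item[(I)] If $\gamma$ is inaccessible, then $\P_\beta\in V_\gamma$ for all $\beta<\gamma$, and $\P_\gamma=\P\cap V_\gamma$ is a complete suborder of $\P$.
\item[(II)] If $\beta<\delta$, then $\P_\delta$ factors as $\P_{\beta+1}$ followed by a forcing closed under descending sequences of any length below the least inaccessible greater than $\beta$.
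\end{itemize}
It follows that if $\delta$ is inaccessible, then it remains so after forcing with $\P_\delta$, with $\P_\delta*\Add(\delta,1)$ or with $\P$. Taking $\beta=0$ in (II), we see that Lemma \ref{lemma_approximation} and Corollary \ref{corollary_down} apply to $\P$.

Given a generic $G\subseteq\P$, let $G_\gamma=G\cap\P_\gamma$. Call an inaccessible cardinal $\gamma$ \emph{active} if $G$ adds a Cohen generic $c_\gamma:\gamma\to2$ at stage $\gamma$, and \emph{idle} otherwise. So the points of $\Tr(W)$ are active, and the inaccessibles $\gamma\geq\kappa$ are idle. By (II),
\begin{equation}\tag{$*$}
V[G]_{\gamma+1}\subseteq
\begin{cases}
V[G_\gamma][c_\gamma]&\text{if $\gamma$ is active,}\\
V[G_\gamma]&\text{if $\gamma$ is idle.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemma_up}
Let $S$ be a positive subset of $\delta$ in $V$.
\begin{enumerate}
\item If $S\cap\Tr(W)=\emptyset$, then $\P_\delta$ forces that the set of idle $\gamma\in S$ is positive.
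\item If $\delta\leq\kappa$, then $\P_\delta*\Add(\delta,1)$ forces that $S$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ consists of inaccessible cardinals. In both parts we apply Lemma \ref{lemma_reflection}.

For (1), let $\R=\P_\delta$. By (I) and (II), a point $\gamma\in S$ is good exactly when it is idle. Since $\gamma\notin\Tr(W)$, any $r\in\P_\gamma$ has an extension forcing this: choose the atom at stage $\gamma$ if $\gamma<\kappa$, and take $r$ itself otherwise.

For (2), let $\R$ be the set of pairs $(p,\sigma)\in V_\delta$ such that $p\in\P_\delta$, $\sigma$ is a $\P_\delta$-name and $p$ forces that $\sigma$ is a binary sequence. This is a dense suborder of $\P_\delta*\Add(\delta,1)$, because by (II) a binary sequence of length $\beta<\delta$ is added by $\P_{\beta+1}$, and so has a name in $V_\delta$. For $\gamma\in S$, it follows from (I) that $\R\cap V_\gamma$ is the corresponding dense suborder of $\P_\gamma*\Add(\gamma,1)$.

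Let $(p,\sigma)\in\R\cap V_\gamma$. Extend $p$ to $p^*$ by choosing, at stage $\gamma$, Cohen forcing and the condition $\sigma$ in it. Let $\dot c_\gamma\in V_\delta$ be a $\P_{\gamma+1}$-name for $c_\gamma$. Then $(p^*,\dot c_\gamma)$ is a condition of $\R$ below $(p,\sigma)$. Suppose $K\subseteq\R$ is a generic filter containing it, corresponding to a filter $H\subseteq\P_\delta$ and a Cohen generic $c:\delta\to2$. Then $c\restriction\gamma=c_\gamma$, so
\[K\cap V_\gamma=\{(q,\tau)\in\R\cap V_\gamma: q\in H_\gamma\text{ and }\tau_{H_\gamma}\subseteq c_\gamma\}.\]
This is the generic filter on $\R\cap V_\gamma$ determined by $H_\gamma$ and $c_\gamma$. By (II) and the closure of $\Add(\delta,1)$, every subset of $\gamma$ in $V[K]$ lies in $V[H_\gamma][c_\gamma]$. Hence $(p^*,\dot c_\gamma)$ forces that $\gamma$ is good.
\end{proof}

\begin{theorem}\label{theorem_W}
Let $G\subseteq\P$ be generic over $V$ and let $E=\{\gamma\in W:\gamma\text{ is idle}\}$.
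\begin{enumerate}
\item In $V[G]$, the set $E$ is a nonreflecting positive subset of $\kappa$.
\item If $\delta\neq\kappa$, then a ground model subset of $\delta$ is positive in $V[G]$ if and only if it is positive in $V$.
\item If $\GCH$ holds in $V$, then $\P$ preserves cofinalities.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The set $W\setminus\Tr(W)$ is positive in $V$ by Lemma \ref{lemma_trace}(2), so $E$ is positive in $V[G]$ by Lemma \ref{lemma_up}(1).

Suppose that $\delta<\kappa$ and $E\cap\delta$ is a positive subset of $\delta$ in $V[G]$. Then so is $W\cap\delta$, and Corollary \ref{corollary_down} gives $\delta\in\Tr(W)$. Thus $\delta$ is active. Let $c=\{\xi<\delta:c_\delta(\xi)=1\}$, and consider the $\Pi^1_1$-sentence
\[\forall X\,\bigl(\old(X)\rightarrow c\neq\{\xi:\exists p\in G_\delta\ (\xi,p)\in X\}\bigr)\]
about the structure $(V[G]_\delta,\in,V_\delta,G_\delta,c)$. For inaccessible $\gamma\leq\delta$, this structure restricts to $(V[G]_\gamma,\in,V_\gamma,G_\gamma,c\cap\gamma)$ by (I). There the sentence says exactly that $c\cap\gamma\notin V[G_\gamma]$, since every subset of $\gamma$ in $V[G_\gamma]$ has a name $X\subseteq\gamma\times\P_\gamma\subseteq V_\gamma$ in $V$. So it is true at $\delta$ by genericity, and false at every $\gamma\in E\cap\delta$ by $(*)$. This contradicts the positivity of $E\cap\delta$.

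(2) One direction is Corollary \ref{corollary_down}. For the other, let $S\subseteq\delta$ be positive in $V$. If $\delta$ is active, then $S$ is positive in $V[G]$ by Lemma \ref{lemma_up}(2) and $(*)$. Suppose $\delta$ is idle. Then $\Tr(W)\cap\delta$ is null in $V$: for $\delta>\kappa$ it is bounded, and for $\delta<\kappa$ Lemma \ref{lemma_trace}(1) applies because $\delta\notin\Tr(W)$. So we may apply Lemma \ref{lemma_up}(1) to $S\setminus\Tr(W)$, and by $(*)$ the set $S$ is again positive in $V[G]$.

(3) This is the usual argument. Suppose a regular cardinal $\lambda$ of $V$ has cofinality $\mu<\lambda$ in $V[G]$. Then $\mu$ is regular in $V$, and by (II) a cofinal map from $\mu$ to $\lambda$ is added by $\P_{\mu+1}$. Let $\nu$ be the supremum of the nontrivial stages that are at most $\mu$. If $\nu=0$, then $\P_{\mu+1}$ is $\Add(\omega,1)$. If $\nu$ is inaccessible, then $\P_{\mu+1}$ has a dense subset of size $\nu$, as in the proof of Lemma \ref{lemma_up}(2). Otherwise $\nu$ is a singular limit of inaccessibles, and $|\P_{\mu+1}|\leq2^\nu=\nu^+\leq\mu$. In each case $\P_{\mu+1}$ is $\mu^+$-c.c., so it preserves the regularity of $\lambda$, a contradiction.
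\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Lemma \ref{lemma_order} the set $W=A_\alpha$ is positive. Force with the associated iteration $\P$ and apply Theorem \ref{theorem_W}. Cofinalities are preserved, and $E\subseteq A_\alpha$ is a nonreflecting $\Pi^1_n$-indescribable subset of $\kappa$. In particular $\kappa$ remains $\Pi^1_n$-indescribable. By Theorem \ref{theorem_W}(2), any other cardinal is $\Pi^1_n$-indescribable in $V[G]$ if and only if it is so in $V$.

Theorem \ref{theorem_W}(2) also shows that each ground model subset of $\kappa$ has the same trace in $V$ and in $V[G]$. By induction, the sets $A_\xi$ computed in $V[G]$ from the surjections $e_\xi$ are the same as those computed in $V$. Since $A_\alpha\supseteq E$ is positive in $V[G]$, Lemma \ref{lemma_order} shows that $\kappa$ is $(\alpha+1)$-$\Pi^1_n$-indescribable there.
\end{proof}

\section{Questions}

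The cardinal $\kappa$ is \emph{greatly $\Pi^1_n$-indescribable} if $A_\xi$ is positive for every $\xi<\kappa^+$. Cody and Sakai \cite[Question 2]{CS} asked whether this property can be preserved while adding a nonreflecting $\Pi^1_n$-indescribable set. For $n=1$ our forcing does so; compare \cite[Theorem 1.1]{CGL}, where the same property is preserved while forcing $\square_1(\kappa)$.

\begin{remark}
If $n=1$, then Theorem \ref{theorem_W}(2) also holds for $\delta=\kappa$, so all positive sets $A_\xi$ remain positive. Indeed, let $S\subseteq\kappa$ be weakly compact in $V$, and let $c$ be $\Add(\kappa,1)$-generic over $V[G]$. By Lemma \ref{lemma_up}(2), the set $S$ is weakly compact in $V[G][c]$. For inaccessible $\kappa$, a $\Pi^1_1$-statement about the $\kappa$-th level of the cumulative hierarchy remains true after ${<}\kappa$-closed forcing \cite[Lemma 3.5]{JS}. So any such statement true in $V[G]$ reflects in $V[G][c]$ to some $\gamma\in S$. It reflects to $\gamma$ in $V[G]$ as well, since $V[G][c]_{\gamma+1}=V[G]_{\gamma+1}$.
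\end{remark}

For $n\geq2$ the restriction $\delta\neq\kappa$ is necessary. In $V[G]$, the $\Pi^1_2$-statement ``every set of ordinals is the interpretation by $G$ of an old name'' is true at $\kappa$ and false at every active $\gamma$, so $\Tr(W)$ becomes null. In particular $A_{\alpha+1}$ is null in our model for Theorem \ref{theorem_main}, and our method does not settle the rest of the question of Cody and Sakai.

\begin{question}
Let $n\geq2$ and let $\kappa$ be greatly $\Pi^1_n$-indescribable. Can one always force $\Refl_n(\kappa)$ to fail while keeping $\kappa$ greatly $\Pi^1_n$-indescribable?
\end{question}

\end{document}
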